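\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\rank}{\mathsf{rank}}

\title{Learning Lines from a Clean Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the problem of placing $n$ points on the real line, subject to a complete set of constraints of the form ``$u$ is closer to $v$ than to $w$''.
Fan, Ihara, Mohammadi, Sgherzi, Sidiropoulos and Valizadeh showed that if some placement violates at most an $\eps$-fraction of the constraints, then one that violates an $O(\eps^{1/8})$-fraction can be found in time $O(n^7)+(1/\eps)^{O(1/\eps^{1/8})}n$.
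We give a short proof of this theorem: embed a small sample exactly, and put every other point on top of its nearest sample point.
The algorithm is deterministic, violates an $O(\eps^{1/6})$-fraction of the constraints, and runs in time $O(n^6)+(1/\eps)^{O(1)}$.
\end{abstract}

\section{Introduction}

Information about a data set often comes as comparisons, each saying which of two objects is more similar to a third.
Metric learning asks for a geometric representation of the objects that agrees with these comparisons, some of which may be wrong.
The most basic space in which to look for one is the real line.

An instance of Line Learning with Ordinal Constraints (LLOC) is a set $\T$ of ordered triples of distinct points of $[n]$, called \emph{constraints}.
A mapping $f:[n]\to\mathbb{R}$ \emph{satisfies} $(u,v,w)\in\T$ if
\[
|f(u)-f(v)|<|f(u)-f(w)|,
\]
and \emph{violates} it otherwise.
We write $\cost(f)$ for the number of constraints that $f$ violates.
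As in \cite{FIM}, all instances are \emph{dense}: for distinct $u,v,w$, exactly one of $(u,v,w)$ and $(u,w,v)$ belongs to $\T$.
Thus $|\T|=n\binom{n-1}{2}$, which lies between $n^3/9$ and $n^3/2$ for $n\geq 3$.

\subsection{Our contribution}

We give a simpler proof of the main theorem of Fan et al.~\cite[Theorem 1.1]{FIM}, in the following stronger form.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $\eps\in(0,1]$ and a dense instance of LLOC for which some mapping satisfies at least a $(1-\eps)$-fraction of the constraints, finds a mapping that satisfies a $(1-O(\eps^{1/6}))$-fraction of the constraints, in time $O(n^6)+(1/\eps)^{O(1)}$.
\end{theorem}

Since $\eps\leq 1$, this implies their guarantee of a $(1-O(\eps^{1/8}))$-fraction in time $O(n^7)+(1/\eps)^{O(1/\eps^{1/8})}n$.
Their algorithm also takes $\eps$ as a parameter.
The case $\eps=0$ is covered by Theorem \ref{thm:exact}.
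Apart from textbook facts, our proof uses only that linear programs can be solved in polynomial time.

\paragraph{Overview of the proof.}
Let $f$ violate at most an $\eps$-fraction of the constraints.
A random sample of about $\eps^{-1/3}$ points has a good chance of containing no constraint that $f$ violates, and then a linear program embeds it exactly.
We send every other point to the sample point that the constraints declare to be its nearest.
The result satisfies the same constraints as the mapping obtained by making these moves in $f$.
There, almost every point moves past only a few others, and such moves break few constraints.
Three-wise independence is enough for the sample, so we can try all $O(n^3)$ samples from a fixed family.

\subsection{Related work}

\paragraph{The original proof.}
The only earlier proof that we know of is the one in \cite{FIM}.
It guesses a point near the left end, and orders the points using the feedback arc set algorithm of Kenyon-Mathieu and Schudy \cite{KS}.
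It then contracts buckets of consecutive points, and solves the resulting weighted instance by enumerating the cells of a hyperplane arrangement.
The analysis bounds the number of ``unstable'' buckets and of ``brittle'' triples of buckets.
Our algorithm needs no ordering of all the points, no feedback arc set, no weighted instance and no arrangement.
Lemma \ref{lem:move}, which moves the three points of a constraint one at a time, takes the place of the theory of brittle triples.
We keep two ideas from \cite{FIM}: collapsing the points onto a few locations, and the algorithm for satisfiable instances, which is a warm up there and the only subroutine here.

\paragraph{Sampling and landmarks.}
Fitting a model to a sample small enough to avoid all errors, and then scoring it on all the data, is the RANSAC method of Fischler and Bolles \cite{FB}.
Embedding a few landmarks first and placing the other points relative to them is the idea of landmark multidimensional scaling \cite{dST}.
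Ghosh, Chen and Yue \cite{GCY} adapted it to triple comparisons under a random noise model, whereas the errors here are adversarial.
Derandomization by random polynomials of low degree is standard \cite{Joffe,ABI}.

\paragraph{Dense geometric constraints.}
Approximation schemes were recently given for realizing dense partial order types \cite{DHK} and for fitting Euclidean distances with the fewest disagreements \cite{BDMN}.
They rely on real algebraic geometry and on approximation schemes for dense constraint satisfaction problems, and the latter also starts from a sample.
We use neither tool.

\subsection{Organization}

Section \ref{sec:warmup} embeds a set of points whose constraints can all be satisfied.
Section \ref{sec:alg} describes the algorithm, and Section \ref{sec:analysis} proves Theorem \ref{thm:main}.
The one geometric lemma that the analysis needs is in Section \ref{sec:move}.

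\section{Warm up: Embedding a satisfiable subset}\label{sec:warmup}

A constraint is \emph{inside} $S\subseteq[n]$ if its three points belong to $S$.
The following algorithm is that of \cite[Section 2]{FIM}, and we include a full proof.

\begin{theorem}\label{thm:exact}
Given a nonempty $S\subseteq[n]$, in time polynomial in $|S|$ one can find an injective $g:S\to\mathbb{R}$ that satisfies all constraints inside $S$, or decide that none exists.
\end{theorem}

\begin{proof}
Try every $p\in S$ as the left-most point.
For distinct $v,w\in S$, write $v\prec w$ if $v=p$ or $(p,v,w)\in\T$.
By density, exactly one of $v\prec w$ and $w\prec v$ holds.
Consider the linear program
\begin{align*}
g(w)-g(v)&\geq 1 &&\text{for all } v\prec w,\\
g(v)+g(w)-2g(u)&\geq 1 &&\text{for all constraints $(u,v,w)$ inside $S$ with } v\prec w,\\
2g(u)-g(v)-g(w)&\geq 1 &&\text{for all constraints $(u,v,w)$ inside $S$ with } w\prec v.
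\end{align*}
Every feasible $g$ is injective, and it satisfies all constraints inside $S$, because
\[
|x-y|<|x-z| \iff (z-y)(y+z-2x)>0.
\]
Conversely, suppose that an injective $g$ satisfies all constraints inside $S$, and let $p$ be its left-most point.
Then $\prec$ is the left-to-right order of $g$, so all left-hand sides are positive, and a large multiple of $g$ is feasible.
Finally, a system of linear inequalities with integer coefficients can be solved, or found infeasible, in time polynomial in its bit length \cite{Kha}.
\end{proof}

The constraints are strict inequalities, so a small perturbation makes any mapping injective without violating a constraint that it satisfied.
Injectivity is therefore no restriction.

\section{The algorithm for general dense instances}\label{sec:alg}

\subsection{The samples}

Set
\[
k=\lfloor \eps^{-1/6}/4\rfloor, \qquad b=16k^2, \qquad\text{so that}\qquad \eps b^3\leq 1.
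\]
If $k=0$, then $\eps^{1/6}>1/4$, and any mapping meets the guarantee of Theorem \ref{thm:main}.
If $n\leq b$, then the optimal cost is at most $\eps n^3/2<1$, so it is zero, and Theorem \ref{thm:exact} solves the instance in time $b^{O(1)}$.
From now on we assume that $k\geq 1$ and $n>b$.

By Bertrand's postulate there is a prime $q$ with $n\leq q\leq 2n$.
Identify the field $\mathbb{F}_q$ with $[q]$.
Each polynomial $P$ over $\mathbb{F}_q$ of degree at most $2$ defines a \emph{sample}
\[
S_P=\{P(1),\ldots,P(b)\}\cap[n].
\]
Such a polynomial takes any three prescribed values at three distinct arguments for exactly one choice of its coefficients.
Hence, when $P$ is uniformly random, $P(1),\ldots,P(b)$ are uniform in $[q]$, and any three of them are independent.

\subsection{The algorithm}

\begin{description}
\item[Step 1: Sampling.]
Perform Steps 2 and 3 with $S=S_P$ for each of the $q^3$ polynomials $P$.

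\item[Step 2: Embedding the sample.]
Use Theorem \ref{thm:exact} to find an injective $g:S\to\mathbb{R}$ that satisfies all constraints inside $S$.
If $S$ is empty or there is no such $g$, go on to the next polynomial.

\item[Step 3: Placing the other points.]
Define $\pi:[n]\to S$ as follows.
For $u\in S$, let $\pi(u)=u$.
For $u\notin S$, let $\pi(u)$ be the point $s\in S$ such that $(u,s,t)\in\T$ for all $t\in S\setminus\{s\}$.
There is at most one such $s$; if there is none, let $\pi(u)$ be any point of $S$.
Record $g\circ\pi$ as a candidate.

\item[Step 4: Selection.]
Output a candidate of least cost.
\end{description}

\section{Analysis}\label{sec:analysis}

Fix an injective $f:[n]\to\mathbb{R}$ with $\cost(f)\leq\eps|\T|\leq\eps n^3/2$.
Let $\rank(u)\in[n]$ be the position of $u$ in the left-to-right order of $f$.
Cut this order into $k$ \emph{blocks} of consecutive points, each of size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$.
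Each block has at least $n/(2k)$ points, since $k\leq n$.

\begin{definition}[Clean sample]
A point $u$ is \emph{misled} by $S$ if $f$ violates some constraint $(u,s,t)\in\T$ with $s,t\in S$.
The set $S$ is \emph{clean} if
\begin{enumerate}
\item[(a)] $f$ satisfies all constraints inside $S$,
\item[(b)] at most $n/k$ points are misled by $S$, and
\item[(c)] $S$ meets every block.
\end{enumerate}
\end{definition}

We first check that the algorithm encounters such a set.

\begin{lemma}\label{lem:clean}
Some sample $S_P$ is clean.
\end{lemma}

\begin{proof}
Choose $P$ uniformly at random.
For $j\in\{2,3\}$, any $j$ distinct points all lie in $S_P$ with probability at most $(b/q)^j\leq(b/n)^j$, by a union bound over the $j$ distinct arguments at which $P$ takes these values.

Summing over the constraints violated by $f$, we see that (a) fails with probability at most $(\eps n^3/2)(b/n)^3\leq 1/2$.

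Likewise, the expected number of misled points is at most $(\eps n^3/2)(b/n)^2\leq n/(2b)$.
By Markov's inequality, (b) fails with probability at most $k/(2b)\leq 1/32$.

For a block $B$, let $Z$ be the number of $i\in[b]$ with $P(i)\in B$.
Its mean is $\mu=b|B|/q\geq b/(4k)=4k$.
As $Z$ is a sum of pairwise independent indicators, its variance is at most $\mu$, and Chebyshev's inequality gives $\Pr[Z=0]\leq 1/\mu\leq 1/(4k)$.
There are $k$ blocks, so (c) fails with probability at most $1/4$.

The three probabilities sum to less than $1$.
\end{proof}

The main result now follows with the help of Lemma \ref{lem:move}, which is proved in the next section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider an iteration in which $S$ is clean.
By (a) and (c), Step 2 finds a mapping $g$, and Step 3 defines $\pi$.

We claim that $\cost(g\circ\pi)=\cost(f\circ\pi)$.
It suffices to show that for all $s,t,t'\in S$,
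\[
|g(s)-g(t)|<|g(s)-g(t')| \iff |f(s)-f(t)|<|f(s)-f(t')|.
\]
Both $f$ and $g$ are injective and satisfy all constraints inside $S$.
If $s,t,t'$ are distinct, then by density each side holds exactly when $(s,t,t')\in\T$.
Otherwise, each side holds exactly when $s=t\neq t'$.
This proves the claim.

Next, let $u\notin S$ be a point that is not misled, and let $s\in S$ minimize $|f(u)-f(s)|$.
For every other $t\in S$, the triple $(u,t,s)$ is not in $\T$, since $f$ would violate it.
So $(u,s,t)\in\T$ for all these $t$, and $\pi(u)=s$.
In particular, no point of $S$ lies strictly between $u$ and $\pi(u)$ in the order of $f$.
By (c), $u$ and $\pi(u)$ are in the same block or in adjacent blocks, so their ranks differ by at most $r=2\lceil n/k\rceil$.
Since $\pi$ fixes $S$, it follows from (b) that $|\rank(\pi(u))-\rank(u)|\leq r$ for all but at most $r$ points $u$.
Lemma \ref{lem:move} now gives
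\[
\cost(g\circ\pi)=\cost(f\circ\pi)\leq\cost(f)+15rn^2\leq\eps|\T|+60n^3/k=O(\eps^{1/6})\,|\T|,
\]
where we used $k\geq\eps^{-1/6}/8$ and $|\T|\geq n^3/9$.
The output costs no more than this candidate.

For the running time, store $\T$ as a table.
There are $q^3\leq 8n^3$ iterations.
In each, computing $g$ and tabulating all comparisons between its distances takes time $b^{O(1)}$.
Computing $\pi$ takes time $O(nb^2)=O(n^3)$, and evaluating $\cost(g\circ\pi)$ takes time $O(n^3)$.
The total is $O(n^6)+n^3b^{O(1)}$, which also covers finding $q$ and writing the output.
Since $n^3x\leq n^6+x^2$ for all $x$, and $b\leq\eps^{-1/3}$, this is $O(n^6)+(1/\eps)^{O(1)}$.
\end{proof}

\section{Bounding the number of broken constraints}\label{sec:move}

It remains to show that small changes in rank break few constraints, however large the distances travelled may be.

\begin{lemma}\label{lem:move}
Let $r$ be a positive integer, and let $\pi:[n]\to[n]$ be such that $|\rank(\pi(u))-\rank(u)|\leq r$ for all but at most $r$ points $u$.
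Then $\cost(f\circ\pi)\leq\cost(f)+15rn^2$.
\end{lemma}

\begin{proof}
Let $h=f\circ\pi$.
We first show that, for any interval $I\subseteq\mathbb{R}$, at most $5r$ points $u$ have exactly one of $f(u),h(u)$ in $I$.
The points that $f$ maps into $I$ have consecutive ranks $i,\ldots,j$ (if there are none, the claim is trivial).
For each $u$ that we are counting, one of the numbers $i-\frac12$ and $j+\frac12$ separates $\rank(u)$ from $\rank(\pi(u))$.
So either $u$ is one of the at most $r$ exceptions, or it is one of the at most $4r$ points whose rank is within $r$ of one of these two numbers.

Now suppose that $(u,v,w)\in\T$ is satisfied by $f$ and violated by $h$.
Move its points one at a time:
\[
\bigl(f(u),f(v),f(w)\bigr)\to\bigl(h(u),f(v),f(w)\bigr)\to\bigl(h(u),h(v),f(w)\bigr)\to\bigl(h(u),h(v),h(w)\bigr).
\]
The inequality $|x-y|<|x-z|$ holds for the first of these triples $(x,y,z)$ and fails for the last, so one of the three moves breaks it.
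Fix which move this is, and the two points that stay still during it.
There are at most $3n^2$ choices, and each choice fixes two of the numbers $x,y,z$.
The values of the remaining number for which the inequality holds form a half-line or the empty set (for $x$), a possibly empty interval (for $y$), or the complement of an interval (for $z$).
In each case the moving point must enter or leave a fixed interval, which leaves at most $5r$ choices for it.
Hence at most $15rn^2$ constraints are satisfied by $f$ and violated by $h$.
\end{proof}

\end{document}
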